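\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dX}{\,\mathrm{d}x\,\mathrm{d}t}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\osc}{osc}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Global regularity of shear flows with viscous heating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I study a shear flow that is heated by its own friction,
$$
v_t=\Div(\eta(\theta)\nabla v),\qquad
\theta_t=\Div(\kappa(\theta)\nabla\theta)+\eta(\theta)|\nabla v|^2 ,
$$
where the coefficients may grow or decay with the temperature. Under mild conditions on their behavior at infinity, I prove that solutions with large positive data are global, smooth and uniformly bounded, in every dimension, provided that $\eta$ is negligible compared with the primitive of $\kappa$. For $\eta=\theta^\alpha$ and $\kappa=\theta^\beta$ with $\beta>-1$ this means $\alpha<\beta+1$. For flows driven by moving walls this range is exact.
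\end{abstract}

\maketitle
\noindent Mathematics Subject Classification (2020): 35K59 $\cdot$ 35K51 $\cdot$ 35B45 $\cdot$ 35B65 $\cdot$ 35Q35
\tableofcontents

\section{Introduction}
For a single diffusion equation, a bound on the solution usually comes from the maximum principle, and smoothness then follows from the theory of De Giorgi, Nash and Moser. In a coupled system the first of these steps is often the hard one. A simple physical example is
\begin{equation}\label{eq:system}
\begin{aligned}
v_t&=\Div(\eta(\theta)\nabla v),\\
\theta_t&=\Div(\kappa(\theta)\nabla\theta)+\eta(\theta)|\nabla v|^2 .
\end{aligned}
\end{equation}
Here $v$ is a velocity, $\theta>0$ is the temperature, $\eta$ is the viscosity and $\kappa$ is the heat conductivity. In two space variables, \eqref{eq:system} is the three dimensional incompressible Navier--Stokes--Fourier system for a flow $(0,0,v(x_1,x_2,t))$ along a duct. The velocity obeys the maximum principle and the temperature does not. The question is whether friction can drive the temperature to infinity. This effect is called \textbf{thermal runaway}; see Gruntfest \cite{Gruntfest} for an early discussion.

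One dimensional shearing without heat conduction was analyzed by Dafermos and Hsiao \cite{DH} and by Tzavaras \cite{Tzavaras}. Mielke \cite{Mielke} studied \eqref{eq:system} in arbitrary dimension, with power law coefficients, as a simplified form of the turbulence models of Prandtl and Kolmogorov. In that setting $\theta$ is the turbulent kinetic energy. He constructed weak and very weak solutions. For one dimensional systems of this kind, Fanelli and Granero-Belinch\'on \cite{FG} showed that smoothness can be lost when $\theta$ vanishes somewhere initially. De Giorgi's method has recently been applied to the temperature equation of the full compressible system in \cite{CMPY}.

For positive data there are two cases in which global regularity follows from classical arguments. If $\eta=\kappa$, then $\theta+v^2/2$ satisfies the maximum principle (see \cite{Mielke}). If both coefficients lie between two positive constants, then $v$ is H\"older continuous, so that $|\nabla v|^2$ satisfies a subcritical Morrey estimate, and this bounds $\theta$. The second argument is familiar from the thermistor problem; see \cite{YL} and also \cite{AC}. It becomes circular when the coefficients grow or decay, because the H\"older exponent of $v$ then depends on the supremum of $\theta$. To my knowledge the problem has remained open for large data and $n\ge2$, even when $\eta$ and $\kappa$ are different multiples of the same positive power of $\theta$.

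In this paper I solve it for a class of coefficients that includes the power laws. Let $K$ be a primitive of $\kappa$. I assume that $\eta$ and $\kappa$ change by bounded factors when $\theta$ is doubled, and that $K(\theta)\le C\theta\kappa(\theta)$. I will show that if
\begin{equation}\label{eq:main}
\lim_{\theta\to\infty}\frac{\eta(\theta)}{K(\theta)}=0,
\end{equation}
then solutions exist for all time, are smooth, and have uniformly bounded temperature (Theorem \ref{thm:global}). The dimension and the size of the data are arbitrary. The flow may be isolated, as in \cite{Mielke}, or it may be driven by moving walls, provided that heat can leave through one wall. For $\eta=\theta^\alpha$ and $\kappa=\theta^\beta$ with $\beta>-1$, the condition is $\alpha<\beta+1$. In the last section I will show that in the driven case it cannot be relaxed, not even to $\alpha=\beta+1$.

The proof rests on the observation that a hot spot cannot be small. Suppose that the temperature reaches a high value $H$ for the first time. On a cylinder where $\theta\ge H/2$, the velocity is H\"older continuous with an exponent independent of $H$. It follows that friction accounts for only a negligible part of the temperature at the vertex. The weak Harnack inequality then forces $\theta$ to be close to $H$ on a cylinder twice as large, and the argument can be repeated until the whole fluid is hot. Applying that inequality to the distance from a supremum is a classical device in the regularity theory of systems \cite{Caffarelli}. The choice of a time scale that depends on the solution follows DiBenedetto \cite{DiBenedetto}.

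I close with some notation. The open ball in $\R^n$ with center $x_0$ and radius $r$ is $B_r(x_0)$. For $z_0=(x_0,t_0)$ and $a>0$ I put
$$
Q_r^a(z_0)=B_r(x_0)\times(t_0-r^2/a,\,t_0],\qquad Q_r(z_0)=Q^1_r(z_0),
$$
and I omit the center when it is the origin. Lebesgue measure is written $|E|$. I call a function \emph{regular} if it is continuous, its spatial gradient is bounded, and its time derivative is square integrable. Equations and inequalities in divergence form are understood weakly.

\section{Regularity of linear equations}
This section collects the linear estimates that are needed later. Let
$$
\cL y=y_t-\Div(b\nabla y),
$$
where $b(x,t)$ is a measurable symmetric matrix with $L^{-1}I\le b\le LI$. The three parts of the next theorem can be found in \cite{Moser}, \cite{Trudinger} and \cite{Aronson} respectively; see also \cite[Chapter VI]{Lieberman}.

\begin{theorem}[Linear estimates]\label{thm:linear}
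There are constants $\gamma\in(0,1)$ and $C$, depending only on $n$ and $L$, with the following properties.
\begin{enumerate}
\item If $\cL y=0$ in $Q_R$ and $r\le R$, then $\osc_{Q_r}y\le C(r/R)^\gamma\osc_{Q_R}y$.
\item If $y\ge0$ is continuous and $\cL y\ge0$ in $Q_7$, then for every $\sigma\in(0,1)$
$$
\iint_{B_6\times(-36,-\sigma)}y\dX\le C_\sigma\,y(0,0),\qquad C_\sigma=C_\sigma(n,L).
$$
\item If $f$ is bounded, the solution $P$ of $\cL P=f$ in $Q_R$ that vanishes on the parabolic boundary is continuous, and
$$
|P(x,t)|\le C\iint_{Q_R\cap\{s<t\}}(t-s)^{-n/2}\exp\Big(-\frac{|x-\xi|^2}{C(t-s)}\Big)|f(\xi,s)|\,\mathrm{d}\xi\ds .
$$
\end{enumerate}
\end{theorem}

\begin{lemma}[Potential estimate]\label{lem:potential}
Let $P$ and $f$ be as in part (3), and let $z\in Q_R$. If
$$
\iint_{Q_s(z)\cap Q_R}|f|\dX\le F s^{n+2\gamma}\qquad\text{for }0<s\le2R,
$$
then $|P(z)|\le CFR^{2\gamma}$.
\end{lemma}
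\begin{proof}
The kernel is at most $Cs^{-n}$ on $Q_s(z)\setminus Q_{s/2}(z)$. Sum over $s=2^{1-j}R$, $j\ge0$.
\end{proof}

The last estimate of this section needs no lower bound on the coefficients.

\begin{lemma}[Energy estimate]\label{lem:energy}
Let $v$ be a regular solution of $v_t=\Div(A\nabla v)$ on $B_{2s}\times[t_1,t_2]$, where $A$ is symmetric and $0\le A\le\bar aI$. Then
$$
\int_{t_1}^{t_2}\!\!\int_{B_s}A\nabla v\cdot\nabla v\dX\le C(n)\,(\osc v)^2s^n\Big(1+\frac{\bar a\,(t_2-t_1)}{s^2}\Big).
$$
\end{lemma}
\begin{proof}
Let $c$ be a value of $v$, and let $\zeta(x)$ be a cutoff function for $B_s$ in $B_{2s}$. Testing with $(v-c)\zeta^2$ gives
$$
\frac{\mathrm d}{\mathrm dt}\int(v-c)^2\zeta^2\dx+\int\zeta^2A\nabla v\cdot\nabla v\dx\le4\int(v-c)^2A\nabla\zeta\cdot\nabla\zeta\dx .
$$
Now integrate in time.
\end{proof}

\section{Shear flows with viscous heating}
In this section I set up the problem and reduce it to an upper bound for the temperature. The functions $\eta$ and $\kappa$ are smooth and positive on $(0,\infty)$. No condition at infinity is imposed yet.

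Let $\Omega\subset\R^n$ be either a bounded connected open set with smooth boundary, or a rectangular box. A \textbf{wall} is a connected component of $\partial\Omega$ in the first case, and a face in the second. On each wall we prescribe one condition from each of the following lines:
\begin{equation}\label{eq:bc}
\begin{array}{lll}
v=\text{constant}\ \ \text{(no-slip)} &\quad\text{or}\quad& \partial_\nu v=0\ \ \text{(stress-free)},\\[2pt]
\theta=\text{constant}\ \ \text{(isothermal)} &\quad\text{or}\quad& \partial_\nu\theta=0\ \ \text{(insulated)}.
\end{array}
\end{equation}
The constants may depend on the wall. The initial data $v_0,\theta_0\in C^2(\overline\Omega)$ satisfy \eqref{eq:bc}, and $\theta_0>0$ on $\overline\Omega$.

Fix $p>n+2$. A \textbf{strong solution} on $[0,T)$ is a solution with $\theta>0$ on $\overline\Omega\times[0,T)$ that belongs to $W^{2,1}_p(\Omega\times(0,T'))$ for every $T'<T$. Such functions are regular in the sense of the introduction. In nondivergence form the system reads
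\begin{equation}\label{eq:nondiv}
\begin{aligned}
v_t-\eta(\theta)\Delta v&=\eta'(\theta)\nabla\theta\cdot\nabla v,\\
\theta_t-\kappa(\theta)\Delta\theta&=\kappa'(\theta)|\nabla\theta|^2+\eta(\theta)|\nabla v|^2 .
\end{aligned}
\end{equation}
The trace space $W^{2-2/p}_p(\Omega)$ embeds in $C^1(\overline\Omega)$. Local existence and uniqueness therefore follow in the standard way from the linear $L^p$ theory \cite[Chapter IV, \S9]{LSU} and the contraction principle; see also \cite{Amann}. In a box, odd and even reflections reduce the linear problems to periodic ones. We obtain a unique maximal strong solution on an interval $[0,T^*)$. If $T^*<\infty$, then either the $W^{2-2/p}_p$ norm of the solution is unbounded or $\inf\theta=0$.

The maximum principle, applied to each equation separately, gives
\begin{equation}\label{eq:maxprinciple}
\min v_0\le v\le\max v_0,\qquad \theta\ge\min\theta_0 .
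\end{equation}
Suppose that all walls are insulated and that all no-slip walls, if there are any, have the same velocity $c$. I then call the flow \textbf{isolated}. In this case the total energy is conserved:
\begin{equation}\label{eq:conservation}
\frac{\mathrm d}{\mathrm dt}\int_\Omega\Big(\theta+\frac12(v-c)^2\Big)\dx=0 .
\end{equation}

To treat interior and boundary points together, I use the more general equations
\begin{align}
v_t&=\Div(\eta(\theta)g\nabla v),\label{eq:gv}\\
\theta_t&=\Div(\kappa(\theta)g\nabla\theta)+\eta(\theta)\,g\nabla v\cdot\nabla v,\label{eq:gtheta}
\end{align}
in which $g=g(x)$ is a measurable symmetric matrix.

\begin{lemma}[Reflection]\label{lem:reflection}
There are positive numbers $R$, $\rho$ and $\Lambda_0$, depending only on $\Omega$, with the following property. For every $x_0\in\overline\Omega$ there is a Lipschitz map $\pi:\overline B_{16R}\to\overline\Omega$ such that
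$$
\pi(0)=x_0,\qquad \pi(B_R)\supset\overline\Omega\cap B_\rho(x_0).
$$
There are also a convex open set $U\subset\R^n$, a matrix $g$ with $\Lambda_0^{-1}I\le g\le\Lambda_0I$, and a function $\tilde v$ with $\osc\tilde v\le2^n\osc v_0$, such that $\tilde v$ and $\tilde\theta(x,t)=\theta(\pi(x),t)$ satisfy the following:
\begin{enumerate}
\item both are regular on $\overline B_{16R}\times[0,T]$ for every $T<T^*$;
\item equation \eqref{eq:gv} holds in $B_{16R}$, and \eqref{eq:gtheta} holds in $B_{16R}\cap U$;
\item $0\in\overline U$, and $\pi$ maps $\overline B_{16R}\cap\partial U$ into the isothermal walls.
\end{enumerate}
\end{lemma}
\begin{proof}
Away from the boundary we only translate the origin, and take $U=\R^n$. Near a smooth wall, after a rotation, $\Omega$ is given by $x_n>\varphi(x')$. The map $(x',x_n)\mapsto(x',x_n-\varphi(x'))$ has Jacobian one. It flattens the wall and turns \eqref{eq:system} into \eqref{eq:gv}--\eqref{eq:gtheta}. In a box the walls are already flat, and a small ball meets at most $n$ of them, which are mutually orthogonal.

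Now extend across each of these flat walls in turn. Extend $\theta$ evenly, and extend $g$ by conjugating it with the reflection. Extend $v$ evenly across a stress-free wall, and oddly about its boundary value across a no-slip wall. Equation \eqref{eq:gv} then holds across every wall, and \eqref{eq:gtheta} holds across the insulated ones. Each reflection at most doubles the oscillation of $v$.

Let $\pi$ be the map that undoes the reflections and the flattening, with the origin placed at the point corresponding to $x_0$. Let $U$ be the intersection of the half-spaces on the fluid side of the nearby isothermal walls. The constants can be chosen uniformly because $\overline\Omega$ is compact.
\end{proof}

The next result is the classical argument mentioned in the introduction.

\begin{theorem}[Continuation]\label{thm:continuation}
If $\theta$ is bounded on $\Omega\times[0,T^*)$, then $T^*=\infty$.
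\end{theorem}
\begin{proof}
Suppose that $T^*<\infty$. All the estimates below are uniform for $t$ bounded away from zero. By \eqref{eq:maxprinciple} and the hypothesis, both equations are uniformly parabolic. Apply Theorem \ref{thm:linear}(1) and Lemma \ref{lem:energy} to $\tilde v$. This gives
$$
\iint_{Q_s(z)}|\nabla\tilde v|^2\dX\le Cs^{n+2\gamma}
$$
for all small $s$.

Let $y$ be the extension of $\theta$ that is even across insulated walls, and odd about the boundary value across isothermal ones. It solves a linear equation $\cL y=f$ with $|f|\le C|\nabla\tilde v|^2$. On $Q_s(z)$ write $y=P+h$, where $P$ is the potential of $f$ and $\cL h=0$. Lemma \ref{lem:potential} gives $|P|\le Cs^{2\gamma}$. Hence, for $0<\lambda<1$,
$$
\osc_{Q_{\lambda s}(z)}y\le C\lambda^\gamma\osc_{Q_s(z)}y+Cs^{2\gamma}.
$$
Fix $\lambda$ with $C\lambda^\gamma\le1/2$ and iterate. It follows that $\theta$ is H\"older continuous up to the boundary and up to time $T^*$.

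Consider a bounded solution of a linear equation in divergence form, with H\"older continuous coefficients, a bounded right hand side, and constant Dirichlet or zero conormal data on a smooth boundary. Its gradient is bounded away from the initial time \cite[Chapters IV and VI]{Lieberman}. In a box the same follows from the interior estimate by reflection. We apply this first to $v$. The source in the second equation is then bounded, and we apply it to $\theta$.

The right hand sides of \eqref{eq:nondiv} are now bounded, and the leading coefficients are uniformly continuous. The $L^p$ theory bounds the solution in $W^{2,1}_p$ up to $T^*$, and hence in $W^{2-2/p}_p(\Omega)$ at each time. This contradicts the maximality of $T^*$.
\end{proof}

\section{The key lemma}
From now on I fix $\theta_*>0$, consider only temperatures $\theta\ge\theta_*$, and put
$$
K(s)=\int_{\theta_*}^s\kappa(s')\,\mathrm ds',\qquad \bar\eta(s)=\max_{[\theta_*,s]}\eta .
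$$
The \textbf{structure conditions} are that, for some $\Lambda\ge1$ and all $s,s'\ge\theta_*$,
\begin{gather}
\eta(s)\le\Lambda\eta(s')\quad\text{and}\quad\kappa(s)\le\Lambda\kappa(s')\qquad\text{if }\tfrac12\le s/s'\le2,\label{eq:doubling}\\
K(s)\le\Lambda s\kappa(s).\label{eq:primitive}
\end{gather}
The second condition says that $(\log K)'\ge1/(\Lambda s)$, so it implies $K(s)\to\infty$. In particular, the validity of \eqref{eq:main}, \eqref{eq:doubling} and \eqref{eq:primitive} does not depend on the choice of $\theta_*$.

At a high temperature the two equations diffuse at very different rates, and either of them may be the faster one. We therefore need to estimate the dissipation on cylinders that are adapted to the temperature and not to the velocity.

\begin{lemma}[Dissipation estimate]\label{lem:dissipation}
Let $a>0$ be arbitrary. Let $v$ be a regular solution of $v_t=\Div(A\nabla v)$ in $Q_1$, where $A$ is symmetric, $L^{-1}aI\le A\le LaI$ and $\osc v\le M$. Then
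$$
\iint_{Q_s}A\nabla v\cdot\nabla v\dX\le C(n,L)\,M^2(1+a)\,s^{n+2\gamma}\qquad\text{for }0<s\le\tfrac18 .
$$
\end{lemma}
\begin{proof}
Put $\ell=\min\{1,\sqrt a\}$ and let $z\in Q_s$. The cylinder $Q^a_{\ell/2}(z)$ has radius at most $1/2$ and height at most $1/4$, so it lies in $Q_1$. In the time variable $at$ the equation has ellipticity constant $L$. By Theorem \ref{thm:linear}(1), the oscillation of $v$ on $Q^a_{2\ell s}(z)$ is at most $CMs^\gamma$. Lemma \ref{lem:energy} then gives
$$
\iint_{Q^a_{\ell s}(z)}A\nabla v\cdot\nabla v\dX\le CM^2s^{2\gamma}(\ell s)^n .
$$
We can cover $Q_s$ by such cylinders, using $C\ell^{-n}$ balls and $\lceil a/\ell^2\rceil\le1+a$ time intervals. Summing proves the lemma.
\end{proof}

The next lemma says that a temperature close to the maximum at one point forces the same on a ball of fixed size.

\begin{lemma}[Key Lemma]\label{lem:key}
Assume \eqref{eq:doubling} and \eqref{eq:primitive}, and let $\Lambda^{-1}I\le g\le\Lambda I$. For every $\delta\in(0,1/4]$ there is $\eps=\eps(n,\Lambda,\delta)\in(0,\delta)$ with the following property.

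Let $U\subset\R^n$ be a convex open set containing the origin, and let $R,t_0>0$. Let $v$ and $\theta$ be regular on $\overline B_{16R}\times[0,t_0]$, and let them satisfy \eqref{eq:gv} in $B_{16R}$ and \eqref{eq:gtheta} in $B_{16R}\cap U$. Suppose that $\osc v\le M$, that $\theta_*\le\theta\le H$, and that
\begin{equation}\label{eq:cold}
\theta(x,t)\le H/4\qquad\text{if }t=0\text{ or }x\in\partial U .
\end{equation}
Suppose finally that
\begin{equation}\label{eq:small}
\theta(0,t_0)\ge(1-\eps)H,\qquad M^2\Big(\frac1H+\frac{\bar\eta(H)}{K(H)}\Big)\le\eps .
\end{equation}
Then $\theta(x,t_0)\ge(1-\delta)H$ for all $x\in B_R$.
\end{lemma}

\begin{proof}
Call a radius $r\le2R$ \emph{hot} if the cylinder $Q_r^{\kappa(H)}(0,t_0)$ lies in $U\times(0,t_0]$ and $\theta\ge(1-\delta)H$ on it. Since $\eps<\delta$ and $\theta$ is continuous, every sufficiently small radius is hot. We will show that if $r\le R$ is hot, then so is $2r$. Starting from $r=2^{-j}R$ with $j$ large, this proves the lemma.

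Fix a hot radius $r\le R$. Rescale by setting
$$
u(x,t)=\frac1H\,\theta\Big(rx,\,t_0+\frac{r^2t}{\kappa(H)}\Big),
$$
and write $v$, $g$ and $U$ again for the corresponding objects in the new variables. The functions are defined on $\overline B_{16}\times[-\tau,0]$, where $\tau=t_0\kappa(H)/r^2$. Put $\cU=U\times(-\tau,0]$, and
$$
A=\frac{\eta(Hu)}{\kappa(H)}\,g,\qquad \Phi(s)=\frac{K(Hs)}{H\kappa(H)},\qquad f=\frac1H\,A\nabla v\cdot\nabla v .
$$
Then $v_t=\Div(A\nabla v)$ in $B_{16}\times(-\tau,0)$, and in the part of this cylinder that lies in $\cU$ we have
\begin{equation}\label{eq:u}
u_t-\Div(g\nabla\Phi(u))=f\ge0 .
\end{equation}
Note that $\theta_*\le H/4$ by \eqref{eq:cold}. The structure conditions give
\begin{equation}\label{eq:Phi}
\Lambda^{-1}\le\Phi'\le\Lambda\ \text{ on }[\tfrac12,1],\qquad 0\le\Phi\le\Lambda\ \text{ on }[\theta_*/H,1].
\end{equation}
Redefine $f$ to be zero outside $\cU$. Below, $\gamma$ is the exponent of Theorem \ref{thm:linear} for $L=\Lambda^2$, and $C$ depends only on $n$ and $\Lambda$.

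The rest of the proof has three steps. We first show that the source $f$ is small, then that $u$ is close to $1$ in measure, and finally that it is close to $1$ pointwise.

\smallskip
\noindent\emph{Step 1}. Let $\bar a=\bar\eta(H)/\kappa(H)$. By \eqref{eq:primitive} and \eqref{eq:small},
$$
\frac{M^2(1+\bar a)}{H}\le\Lambda\eps .
$$
We have $A\le\Lambda\bar aI$ everywhere. Lemma \ref{lem:energy}, applied on $B_{16}\times[-\min\{\tau,64\},0]$, gives
$$
\iint_{Q_8}f\dX\le C\eps .
$$
Because $r$ is hot, $u\ge1/2$ on $Q_1$. By \eqref{eq:doubling}, Lemma \ref{lem:dissipation} applies there with $L=\Lambda^2$ and $a=\eta(H)/\kappa(H)\le\bar a$. We use that lemma for $s\le1/8$, and the last inequality for larger $s$. The result is
\begin{equation}\label{eq:morrey}
\iint_{Q_s\cap Q_7}f\dX\le C\eps s^{n+2\gamma}\qquad\text{for all }s>0 .
\end{equation}

\noindent\emph{Step 2}. On $Q_8$ define
$$
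y=\min\{1-u,\tfrac12\}\ \text{ in }\cU,\qquad y=\tfrac12\ \text{ outside }\cU .
$$
By \eqref{eq:cold}, $y=1/2$ near the bottom and the lateral boundary of $\cU$. Thus $y$ is regular and nonnegative. Let $b=\Phi'(u)g$ where $y<1/2$, and let $b=g$ elsewhere. By \eqref{eq:Phi}, the operator $\cL=\partial_t-\Div(b\nabla\,\cdot\,)$ has ellipticity constant $\Lambda^2$.

In $\cU$ we have $1/2-y=(u-1/2)_+$. This truncation is a subsolution of the linear equation \eqref{eq:u} with matrix $\Phi'(u)g$, and its gradient vanishes almost everywhere on $\{y=1/2\}$. Hence
$$
\cL y\ge-f\qquad\text{in }Q_8 .
$$
Let $P\ge0$ solve $\cL P=f$ in $Q_7$ with zero data on the parabolic boundary. By \eqref{eq:morrey} and Lemma \ref{lem:potential}, $P(0,0)\le C\eps$. Also $y(0,0)\le\eps$. Theorem \ref{thm:linear}(2), applied to the nonnegative supersolution $y+P$, gives
$$
\iint_{B_6\times(-36,-\sigma)}y\dX\le CC_\sigma\eps .
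$$
Consequently
$$
|\{y\ge\delta/2\}\cap Q_6|\le\frac{2CC_\sigma\eps}{\delta}+|B_6|\,\sigma .
$$
Let $\nu=\nu(n,\Lambda,\delta)>0$ be a small number, to be fixed below. Choosing first $\sigma$ and then $\eps$, we obtain
\begin{equation}\label{eq:measure}
|\{y\ge\delta/2\}\cap Q_6|\le\nu .
\end{equation}

If $\nu$ is small, this implies $Q_4\subset\cU$. Indeed, if $\tau<16$, then $y=1/2$ on $B_6\times(-36,-16)$. If some point of $B_4$ is not in $U$, then by convexity half of the unit ball around that point is outside $U$, and $y=1/2$ on this half-ball at all times. Either case contradicts \eqref{eq:measure}.

\smallskip
\noindent\emph{Step 3}. We now use De Giorgi's iteration, for which only the sign of $f$ matters. For $j\ge0$ put
$$
k_j=1-\delta+2^{-j-1}\delta,\qquad r_j=2+2^{1-j},\qquad E_j=\{u<k_j\}\cap Q_{r_j}.
$$
Then $|E_0|\le\nu$ by \eqref{eq:measure}. We claim that
\begin{equation}\label{eq:comparable}
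\frac{k_j-s}{4\Lambda}\le\Phi(k_j)-\Phi(s)\le4\Lambda(k_j-s)\qquad\text{for }\theta_*/H\le s\le k_j .
\end{equation}
For $s\ge1/2$ this follows from the bounds on $\Phi'$ in \eqref{eq:Phi}. For $s<1/2$ we have $1/4\le k_j-s\le1$, because $k_j\ge3/4$, while the middle term lies between $1/(4\Lambda)$ and $\Lambda$. This proves the claim.

On $\{u<k_j\}$ define
$$
w_j=\Phi(k_j)-\Phi(u),\qquad G_j=\int_u^{k_j}\big(\Phi(k_j)-\Phi(s)\big)\ds,
$$
and let both functions vanish elsewhere. Then $\partial_tG_j=-w_ju_t$. By \eqref{eq:comparable}, $w_j\le C$ and $C^{-1}w_j^2\le G_j\le Cw_j^2$.

Let $\zeta$ be a cutoff function that equals $1$ on $Q_{r_{j+1}}$, vanishes near the parabolic boundary of $Q_{r_j}$, and satisfies $|\zeta_t|+|\nabla\zeta|^2\le C4^j$. Test \eqref{eq:u} with $-w_j\zeta^2$ and drop the term with $f$. We get
$$
\int\zeta^2\,\partial_tG_j\dx+\int g\nabla w_j\cdot\nabla(w_j\zeta^2)\dx\le0,
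$$
and therefore
$$
\sup_t\int(w_j\zeta)^2\dx+\iint|\nabla(w_j\zeta)|^2\dX\le C4^j|E_j| .
$$
The parabolic Sobolev inequality \cite[Chapter II, \S3]{LSU} yields
$$
\iint(w_j\zeta)^{2(1+2/n)}\dX\le C\big(4^j|E_j|\big)^{1+2/n}.
$$
On $E_{j+1}$ we have $\zeta=1$ and $w_j\ge2^{-j-4}\delta/\Lambda$. Hence
$$
|E_{j+1}|\le C\big(\delta^{-2}16^j|E_j|\big)^{1+2/n}.
$$
If $\nu$ is small enough in terms of $n$, $\Lambda$ and $\delta$, this recursion forces $|E_j|\to0$; see \cite[Chapter I, Lemma 4.1]{DiBenedetto}. Thus $u\ge1-\delta$ on $Q_2$. Since also $Q_2\subset\cU$, the radius $2r$ is hot.
\end{proof}

\section{Global regularity of shear flows}
We return to the boundary value problem \eqref{eq:system}, \eqref{eq:bc}. Walls that move relative to each other supply energy to the fluid. For a bound that is uniform in time, I therefore assume that there is no such supply, or that heat has a way out.

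\begin{theorem}[Boundedness]\label{thm:bounded}
Assume \eqref{eq:main}, \eqref{eq:doubling} and \eqref{eq:primitive}. Suppose that the flow is isolated or that at least one wall is isothermal, and let $\theta_0\ge\theta_*$. Then $\theta<H$ on $\overline\Omega\times[0,T^*)$, where $H$ depends only on $\Omega$, $\eta$, $\kappa$, $\theta_*$, $\osc v_0$ and $\max\theta_0$.
\end{theorem}
\begin{proof}
Take $R$, $\rho$ and $\Lambda_0$ from Lemma \ref{lem:reflection}, and enlarge $\Lambda$ so that $\Lambda\ge\Lambda_0$. Since $\overline\Omega$ is compact and connected, there is an integer $J$ such that any two of its points are the ends of a chain $x_0,\dots,x_J\in\overline\Omega$ with $|x_j-x_{j-1}|<\rho$. With the function $\eps$ of Lemma \ref{lem:key}, define
$$
\delta_J=\tfrac14,\qquad\delta_{j-1}=\eps(n,\Lambda,\delta_j)\quad(j=J,\dots,1).
$$
Then $\delta_0<\delta_1<\dots<\delta_J$.

The function $K$ increases to infinity, so \eqref{eq:main} implies $\bar\eta(H)/K(H)\to0$ as $H\to\infty$. Put $M=2^n\osc v_0$, and choose $H$ so large that
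$$
H\ge4\max\theta_0+M^2,\qquad M^2\Big(\frac1H+\frac{\bar\eta(H)}{K(H)}\Big)\le\delta_0 .
$$
Suppose that $\theta$ takes the value $H$. Let $t_0>0$ be the first time at which it does, and let $\theta(x_0,t_0)=H$. We claim that along any chain starting at $x_0$,
\begin{equation}\label{eq:chain}
\theta(x_j,t_0)\ge(1-\delta_j)H .
\end{equation}
This is clear for $j=0$. Assume it for $j-1$, and apply Lemma \ref{lem:reflection} at $x_{j-1}$. Initially and on the isothermal walls we have $\theta\le\max\theta_0\le H/4$. Hence \eqref{eq:cold} holds and $0\in U$. Lemma \ref{lem:key} with $\delta=\delta_j$ now gives $\theta(\cdot,t_0)\ge(1-\delta_j)H$ on $\overline\Omega\cap B_\rho(x_{j-1})$, which proves \eqref{eq:chain}.

We conclude that $\theta(\cdot,t_0)\ge3H/4$ on all of $\overline\Omega$. This is impossible if some wall is isothermal. If the flow is isolated, we may take $c$ in \eqref{eq:conservation} to be a value of $v_0$. The mean value of $\theta(\cdot,t_0)$ is then at most $\max\theta_0+M^2/2\le H/2$, which is again a contradiction.
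\end{proof}

Together with the continuation theorem, this gives the main result.

\begin{theorem}[Global regularity]\label{thm:global}
Let $n\ge1$, and let $\eta$ and $\kappa$ be smooth positive functions on $(0,\infty)$ that satisfy \eqref{eq:main}, \eqref{eq:doubling} and \eqref{eq:primitive}. Suppose that the flow is isolated or that at least one wall is isothermal. Then, for all $v_0,\theta_0\in C^2(\overline\Omega)$ that satisfy \eqref{eq:bc} and $\theta_0>0$, the problem \eqref{eq:system}, \eqref{eq:bc} has a unique strong solution on $[0,\infty)$. It is $C^\infty$ in $\Omega\times(0,\infty)$, and in $\overline\Omega\times(0,\infty)$ if $\partial\Omega$ is smooth. The functions $v$, $\theta$ and $1/\theta$ are bounded uniformly in time.
\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:bounded} with $\theta_*=\min\theta_0$. Together with \eqref{eq:maxprinciple} it gives the bounds, and then Theorem \ref{thm:continuation} gives $T^*=\infty$. A strong solution has a H\"older continuous gradient, so repeated use of the Schauder estimates in \eqref{eq:nondiv} proves smoothness.
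\end{proof}

\begin{remark}\label{rem:examples}
The hypotheses hold whenever $\eta$ is comparable to $\theta^\alpha$ and $\kappa$ is comparable to $\theta^\beta$ for large $\theta$, with
$$
\beta>-1,\qquad-\infty<\alpha<\beta+1 .
$$
This covers $\alpha=\beta\ge0$ with an arbitrary ratio $\eta/\kappa$, as in kinetic theory and in the turbulence models of \cite{Mielke}. It also covers power law thermal softening with constant conductivity. It does not cover exponentially decaying viscosities, or conductivities with $\beta\le-1$.
\end{remark}

\begin{remark}
For constant multiples of pure powers with $0\le\alpha<\beta+1$, Lemma \ref{lem:key} and Theorem \ref{thm:bounded} hold for positive solutions with $\theta_*=0$, and the proofs are unchanged. The bound $H$ is then independent of $\min\theta_0$. It therefore passes to every limit of such solutions whose data are uniformly bounded, including degenerate limits in which $\theta$ vanishes.
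\end{remark}

\section{Thermal runaway}
It remains to see that the growth condition cannot be improved. Let $n\ge2$ and $\Omega=(0,1)^n$. Prescribe $v=0$ on the face $x_1=0$ and $v=V$ on the face $x_1=1$, and let the other faces be stress-free. Prescribe $\theta=1$ on the faces $x_2=0$ and $x_2=1$, and let the other faces be insulated. Take
\begin{equation}\label{eq:couette}
v_0=Vx_1,\qquad\theta_0=1,\qquad\theta_*=1 .
\end{equation}
These boundary conditions are admissible in Theorem \ref{thm:global}. The proof below uses Kaplan's eigenfunction method \cite{Kaplan}. Related blow-up results for the thermistor problem are given in \cite{AC}.

\begin{lemma}\label{lem:runaway}
Suppose that $\liminf_{s\to\infty}\eta(s)/K(s)>0$. If $V$ is large enough, then the solution with data \eqref{eq:couette} has unbounded temperature on $\Omega\times[0,T^*)$. If in addition $\eta(s)=s^\alpha$ with $\alpha>1$, then $T^*<\infty$.
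\end{lemma}
\begin{proof}
The function $Vx_1$ solves the first equation whenever $\theta$ is independent of $x_1$. By uniqueness, the maximal solution is therefore $v=Vx_1$, $\theta=\vartheta(x_2,t)$, where $\vartheta\ge1$ is the maximal solution of
$$
\vartheta_t=(K(\vartheta))_{xx}+V^2\eta(\vartheta),\qquad\vartheta(0,t)=\vartheta(1,t)=\vartheta(x,0)=1 .
$$
The hypothesis and the positivity of $\eta$ give $c>0$ such that $\eta\ge c(1+K)$ on $[1,\infty)$. Assume that $V^2\ge2\pi^2/c$. Put $\phi(x)=\frac\pi2\sin\pi x$ and $Y(t)=\int_0^1\vartheta\phi\dx$. Both $\phi$ and $K(\vartheta)$ vanish at the endpoints, so
$$
Y'=\int_0^1\big(V^2\eta(\vartheta)-\pi^2K(\vartheta)\big)\phi\dx\ge\frac{V^2}2\int_0^1\eta(\vartheta)\phi\dx\ge\pi^2 .
$$
If $T^*=\infty$, then $Y\to\infty$. If $T^*<\infty$, then $\theta$ is unbounded by Theorem \ref{thm:continuation}.

When $\eta(s)=s^\alpha$ with $\alpha>1$, Jensen's inequality gives $Y'\ge\frac12V^2Y^\alpha$. This excludes $T^*=\infty$.
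\end{proof}

For $\kappa=\theta^\beta$ with $\beta>-1$, the function $K$ grows like $\theta^{\beta+1}$. Theorem \ref{thm:global} and Lemma \ref{lem:runaway} thus cover complementary ranges of $\alpha$, and we arrive at a complete answer for power laws.

\begin{theorem}
Let $n\ge2$, $\eta=\theta^\alpha$ and $\kappa=\theta^\beta$, where $\alpha\in\R$ and $\beta>-1$. The solutions of \eqref{eq:system} are global and uniformly bounded, for all the domains, boundary conditions and data of Theorem \ref{thm:global}, if and only if $\alpha<\beta+1$.
\end{theorem}

The example relies on moving walls. I do not know whether an isolated flow can blow up when $\alpha\ge\beta+1$.

\begin{thebibliography}{99}

\bibitem{Amann}
H.~Amann, \emph{Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems}, Function spaces, differential operators and nonlinear analysis, Teubner-Texte Math., vol.~133, Teubner, Stuttgart, 1993, pp.~9--126.

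\bibitem{AC}
S.~N. Antontsev and M.~Chipot, \emph{The thermistor problem: existence, smoothness, uniqueness, blowup}, SIAM J. Math. Anal. \textbf{25} (1994), 1128--1156.

\bibitem{Aronson}
D.~G. Aronson, \emph{Non-negative solutions of linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{22} (1968), 607--694.

\bibitem{Caffarelli}
L.~A. Caffarelli, \emph{Regularity theorems for weak solutions of some nonlinear systems}, Comm. Pure Appl. Math. \textbf{35} (1982), 833--838.

\bibitem{CMPY}
N.~Chaudhuri, P.~B. Mucha, T.~Piasecki, and J.~Yang, \emph{Regularity aspects of temperature in heat-conducting fluid systems via De Giorgi methods}, arXiv:2610.23802, 2026.

\bibitem{DH}
C.~M. Dafermos and L.~Hsiao, \emph{Adiabatic shearing of incompressible fluids with temperature-dependent viscosity}, Quart. Appl. Math. \textbf{41} (1983), 45--58.

\bibitem{DiBenedetto}
E.~DiBenedetto, \emph{Degenerate parabolic equations}, Universitext, Springer, New York, 1993.

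\bibitem{FG}
F.~Fanelli and R.~Granero-Belinch\'on, \emph{Finite time blow-up for some parabolic systems arising in turbulence theory}, Z. Angew. Math. Phys. \textbf{73} (2022), Paper No.~180.

\bibitem{Gruntfest}
I.~J. Gruntfest, \emph{Thermal feedback in liquid flow; plane shear at constant stress}, Trans. Soc. Rheol. \textbf{7} (1963), 195--207.

\bibitem{Kaplan}
S.~Kaplan, \emph{On the growth of solutions of quasi-linear parabolic equations}, Comm. Pure Appl. Math. \textbf{16} (1963), 305--330.

\bibitem{LSU}
O.~A. Lady\v{z}enskaja, V.~A. Solonnikov, and N.~N. Ural'ceva, \emph{Linear and quasilinear equations of parabolic type}, Transl. Math. Monogr., vol.~23, Amer. Math. Soc., Providence, RI, 1968.

\bibitem{Lieberman}
G.~M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, River Edge, NJ, 1996.

\bibitem{Mielke}
A.~Mielke, \emph{On two coupled degenerate parabolic equations motivated by thermodynamics}, J. Nonlinear Sci. \textbf{33} (2023), Paper No.~42.

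\bibitem{Moser}
J.~Moser, \emph{A Harnack inequality for parabolic differential equations}, Comm. Pure Appl. Math. \textbf{17} (1964), 101--134.

\bibitem{Trudinger}
N.~S. Trudinger, \emph{Pointwise estimates and quasilinear parabolic equations}, Comm. Pure Appl. Math. \textbf{21} (1968), 205--226.

\bibitem{Tzavaras}
A.~E. Tzavaras, \emph{Shearing of materials exhibiting thermal softening or temperature dependent viscosity}, Quart. Appl. Math. \textbf{44} (1986), 1--12.

\bibitem{YL}
G.~Yuan and Z.~Liu, \emph{Existence and uniqueness of the $C^\alpha$ solution for the thermistor problem with mixed boundary value}, SIAM J. Math. Anal. \textbf{25} (1994), 1157--1166.

\end{thebibliography}
\end{document}
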